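# Deep inelastic scattering at low x: Exact scaling in the generalized vector dominance/color dipole picture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized vector dominance/color-dipole picture (GVD/CDP) is known to give approximate scaling of $\sigma_{\gamma^*p}$ in $\eta=(Q^2+m_0^2)/\Lambda^2(W^2)$. We show that, for quarks of mass $m$, scaling can be exact at all energies and all $Q^2\ge0$. For every $m_0>2m$ we construct bounded, color-transparent dipole cross sections with this property, and we prove that no other self-similar ones have it. For arbitrary non-negative gluon distributions we determine all possible $Q^2$ dependences, all exact scaling functions, and the best bounds implied by any finite set of measurements.

---

The present work starts from two facts about deep inelastic scattering at $x\simeq Q^2/W^2\ll1$.

i) The measured cross section $\sigma_{\gamma^*p}(W^2,Q^2)$, photoproduction included, follows a single curve in the variable [1,2]
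$$\eta=\frac{Q^2+m_0^2}{\Lambda^2(W^2)} .\tag{1}$$
The closely related geometric scaling was found in [3].

ii) Theory accounts for the shift $m_0^2$ only approximately. The GVD/CDP of [1,2] uses a $\delta$-function for the gluon momentum and a cut on the $q\bar q$ mass. It gives scaling up to corrections in $m_0^2/\Lambda^2$. The limits $\ln(1/\eta)$ and $1/\eta$ of the scaling curve were later derived more generally [4]. With a quark mass $m$, the combination $Q^2+4m^2$ has been motivated by the dominance of symmetric pairs [5], and the mass is regarded as a source of scaling violation [6].

We ask when scaling in $\eta$ is exact, and which scaling curves are possible. The answers are items iii) to vii) below. Throughout, we use the leading-order photon wave function with a quark mass $m>0$ in place of the mass cut.

For one flavor of charge $e_q$, the position-space representation [7] is
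$$\sigma_{\gamma^*p}=\int_0^1dz\int d^2r\,|\psi|^2\,\sigma_{(q\bar q)p}(r,z,W^2),\tag{2}$$
$$|\psi|^2=\frac{3\alpha e_q^2}{2\pi^2}\Big[(1-2\zeta)\epsilon^2K_1^2(\epsilon r)+(m^2+4\zeta^2Q^2)K_0^2(\epsilon r)\Big],$$
with $\zeta=z(1-z)$ and $\epsilon^2=\zeta Q^2+m^2$. Both photon polarizations are included. We may take $\sigma_{(q\bar q)p}$ symmetric under $z\to1-z$. We use the variables
$$\beta=|1-2z|,\qquad y=\frac{m^2}{\zeta}=\frac{4m^2}{1-\beta^2},\qquad s=y-4m^2=\beta^2y,$$
$$X=Q^2+y,\qquad \rho=\zeta r^2 .$$
Here $y$ is the smallest squared mass of a pair with given $z$. Note that $1-2\zeta=(1+\beta^2)/2$ and $1+2\zeta=(3-\beta^2)/2$.

Both Bessel terms can be expressed through one function. Put
$$E(x)=x\big[K_1^2(\sqrt x)-K_0^2(\sqrt x)\big],\qquad \Phi_\beta(X)=\int_0^\infty\frac{d\rho}{\rho}\,E(X\rho)\,\sigma_{(q\bar q)p}.\tag{3}$$
The Bessel recurrences give $E'(x)=-K_0^2(\sqrt x)$. Hence $E$ is positive and decreasing. Also $E(0)=1$ and $\int_0^\infty E\,dx=2/3$. Since $m^2+4\zeta^2Q^2=\zeta(4\zeta X+s)$, eq. (2) becomes
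$$\sigma_{\gamma^*p}=\frac32\,\mathcal N\int_0^1d\beta\;k,\qquad k=(1-2\zeta)\,\Phi_\beta(X)-\big[(1+2\zeta)X+s\big]\,\Phi_\beta'(X).\tag{4}$$
The prime denotes $\partial/\partial X$, and $\mathcal N=\alpha R_{e^+e^-}/3\pi$ with $R_{e^+e^-}=3e_q^2$.

Two-gluon exchange makes $\sigma_{(q\bar q)p}$ a superposition of the functions $1-J_0(\sqrt{t\rho})$, where $t=l_\perp^2/\zeta$ and $l_\perp$ is the gluon transverse momentum [1,7]. Feynman parametrization gives
$$\int_0^\infty d\rho\,K_0^2(\sqrt{X\rho})\,J_0(\sqrt{t\rho})=\int_0^1\frac{dx}{X+x(1-x)t}.$$
Integrating in $X$, we find that one such function yields $\Phi=D(X/t)$, where
$$D(\eta)=\int_0^1dx\,\ln\Big(1+\frac{x(1-x)}{\eta}\Big)=\int_0^{1/4}\frac{\sqrt{1-4w}}{\eta+w}\,dw\tag{5}$$
$$\qquad=\sqrt{1+4\eta}\,\ln\frac{\sqrt{1+4\eta}+1}{\sqrt{1+4\eta}-1}-2 .$$

Our main result is that a suitable $z$ dependence turns $k$ into a total derivative.

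**iii) Exact scaling.** *Let $m_0>2m$ and $\beta_0=(1-4m^2/m_0^2)^{1/2}$. Let $S$ be any profile with $0\le S(\rho)\le C\min(1,\rho^\delta)$ for some $0<\delta\le1$. Put*
$$\sigma_{(q\bar q)p}=\sigma^{(\infty)}(W^2)\,h(\beta)\,S\big(\Lambda^2(W^2)\,T(\beta)\,\rho\big),\tag{6}$$
$$h(\beta)=\frac{4\beta_0}{3(1-\beta_0^2)}\,\frac{\theta(\beta-\beta_0)}{\beta^2},\qquad T(\beta)=\frac{1-\beta^2}{1-\beta_0^2}\,\frac{\beta_0^3}{\beta^3}.$$
*Then, for all $W$ and all $Q^2\ge0$,*
$$\sigma_{\gamma^*p}=\mathcal N\,\sigma^{(\infty)}(W^2)\,f(\eta),\qquad f(\eta)=\int_0^\infty\frac{d\rho}{\rho}\,E(\eta\rho)\,S(\rho).\tag{7}$$

*Proof.* By (3), $\Phi_\beta=\sigma^{(\infty)}h(\beta)f(\xi)$ with $\xi=X/(\Lambda^2T)$. Let $G(\beta)=(1-\beta^2)/2\beta$. From $dy/d\beta=2\beta y/(1-\beta^2)$ and $d\ln T/d\beta=-(3-\beta^2)/[\beta(1-\beta^2)]$ we obtain
$$-\frac{dG}{d\beta}=\frac{1-2\zeta}{\beta^2},\qquad G\,\frac{d\ln\xi}{d\beta}=\frac1{\beta^2}\Big(1+2\zeta+\frac sX\Big).$$
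Therefore
$$\frac1{\beta^2}\Big[(1-2\zeta)f(\xi)-\Big(1+2\zeta+\frac sX\Big)\xi f'(\xi)\Big]=-\frac{d}{d\beta}\big[G(\beta)f(\xi)\big].\tag{8}$$
At $\beta\to1$ we have $G\to0$ and $\xi\to\infty$, so this end does not contribute. At $\beta=\beta_0$ we have $y=m_0^2$ and $T=1$, so $\xi=\eta$. The prefactor in $h$ equals $2/[3G(\beta_0)]$. Inserting (8) into (4) gives (7). ∎

The cross section (6) is color transparent. It is bounded by a constant times $\sigma^{(\infty)}(W^2)$, as unitarity requires. Its step function is the threshold condition $y\ge m_0^2$. Flavors with different masses below $m_0/2$ may be added, each with its own $\beta_0$, and their sum scales in the same $\eta$.

The laws of [1] now follow without approximation. Eq. (7) gives
$$\sigma_{\gamma^*p}=\sigma_{\gamma p}(W^2)\,\frac{f(\eta)}{f(m_0^2/\Lambda^2)} .$$
Normalize the profile by $S(\infty)=1$ and $S'(0)=3/4$. The values of $E(0)$ and $\int E\,dx$ then give
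$$f(\eta)\sim\ln(1/\eta)\quad(\eta\to0),\qquad f(\eta)\sim\frac1{2\eta}\quad(\eta\to\infty).\tag{9}$$

For a $\delta$-function in the gluon momentum, $S=1-J_0(\sqrt{3\rho})$, the result is elementary: $f(\eta)=D(\eta/3)$. By (5), $D$ is a convolution in $\ln\eta$ of two log-concave functions, so it is log-concave in $\ln\eta$. The exponent $\partial\ln(\sigma_{\gamma^*p}/\sigma^{(\infty)})/\partial\ln\Lambda^2$ thus increases monotonically with $Q^2$ towards $1$. This is the steepening of the energy dependence described in [1].

Familiar scaling curves can also be kept. Take a massless model $\sigma^{(\infty)}S_0(\Lambda^2\rho,\beta)$ that increases with $\rho$, for example the Gaussian shape of [8]. Integration by parts in (4) shows that its scaling function is the $f$ of (7) with
$$S=\frac32\int_0^1d\beta\,\big[(1-2\zeta)+(1+2\zeta)\rho\,\partial_\rho\big]S_0\ \ge0 .$$
Whenever this $S$ obeys the bound in iii), as it does for the Gaussian, (6) realizes the substitution $Q^2\to Q^2+m_0^2$ in that model exactly.

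Unlike the ansatz of [1], the cross section (6) has a large-$r$ limit that depends on $z$. This cannot be avoided.

**iv) Uniqueness.** *Let $\sigma_{(q\bar q)p}=\sigma^{(\infty)}(W^2)\,S(\Lambda^2\rho,\beta)$ be non-negative, not almost everywhere zero, and bounded by $C\sigma^{(\infty)}\min(1,(\Lambda r)^{2\delta})$ with $0<\delta\le1$. Suppose that, for some $m_0>0$, the ratio $\sigma_{\gamma^*p}/\sigma^{(\infty)}$ depends only on $\eta$ for all $Q^2\ge0$ and all $\Lambda$ in an interval. Then $m_0>2m$, and $\sigma_{(q\bar q)p}$ has the form (6) almost everywhere.*

*Proof.* The ratio is real analytic in $Q^2$ and $\Lambda$, as one sees by rescaling $\rho$ in (3). Scaling says that it is annihilated by $(Q^2+m_0^2)\partial_{Q^2}+\Lambda^2\partial_{\Lambda^2}$. This equation, and hence scaling, extends to all $\Lambda>0$.

For $0<a<\delta$ define
$$\hat S(a,\beta)=\int_0^\infty d\rho\,\rho^{-a-1}S(\rho,\beta),\qquad b=1-2\zeta+(1+2\zeta)a .$$
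The assumed bound gives $\hat S\le{\rm const}\cdot\zeta^{-a}$, so $\hat S$ is integrable in $\beta$. Multiply (4) by $(\Lambda^2)^{-a-1}/\sigma^{(\infty)}$ and integrate over $\Lambda^2$. All terms are non-negative, so the integrations may be interchanged. After dividing by $\int dx\,x^{a-1}E(x)>0$, we find
$$\int_0^1d\beta\,\hat S\,\big[b\,X^{-a}+a\,s\,X^{-a-1}\big]=c(a)\,(Q^2+m_0^2)^{-a},\qquad c(a)>0 .$$

Write $X^{-a}=\Gamma(a)^{-1}\int_0^\infty dp\,p^{a-1}e^{-pX}$. Uniqueness of the Laplace transform in $Q^2$ gives
$$\int_0^1d\beta\,\hat S\,(b+ps)\,e^{-py}=c(a)\,e^{-pm_0^2}\qquad(p>0).$$
Divide by $p$ and invert the Laplace transform again, using $s\,d\beta/dy=\beta(1-\beta^2)/2$. For $y<4m^2$ the inverse of the left side vanishes, so $m_0\ge2m$. For $y>4m^2$ we obtain, almost everywhere,
$$\frac{\beta(1-\beta^2)}2\,\hat S(a,\beta)+\int_0^\beta d\beta'\,b\,\hat S=c(a)\,\theta(\beta-\beta_0).\tag{10}$$

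Both terms on the left are non-negative, so $\hat S=0$ for $\beta<\beta_0$. For $\beta>\beta_0$, eq. (10) shows that $U=\beta(1-\beta^2)\hat S/2$ is absolutely continuous and satisfies
$$\frac{dU}{d\beta}=-\frac{1+\beta^2+a(3-\beta^2)}{\beta(1-\beta^2)}\,U .$$
The solution is
$$\hat S(a,\beta)=c_1(a)\,\beta^{-2}\Big(\frac{1-\beta^2}{\beta^3}\Big)^a ,$$
and $c_1\neq0$ because $c\ne0$. For $\beta_0=0$ this is not integrable, so $m_0>2m$.

Finally, for almost all $\beta>\beta_0$, the Mellin transform of $\beta^2S(\rho/T(\beta),\beta)$ is independent of $\beta$. This holds first for rational $a$, and then for all $a\in(0,\delta)$ by continuity. Uniqueness of the Mellin transform gives (6). ∎

In particular, for massive quarks neither the ansatz of [1] nor the Gaussian shape of [8] scales exactly in $\eta$, for any choice of $m_0$.

We now drop self-similarity and keep only a non-negative gluon distribution, a condition discussed in [9]. At each energy, let
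$$\sigma_{(q\bar q)p}\,d\beta=\int_t d\mu(t,\beta)\,\big[1-J_0(\sqrt{t\rho})\big]+\rho\,d\mu_0(\beta),\tag{11}$$
where $\mu$ and $\mu_0$ are arbitrary non-negative measures for which $\sigma_{\gamma^*p}$ is finite. The last term is the limit $t\to0$ of the first. Measures concentrated at one value of $z$ are admitted. Inversion of (2) has been studied for $z$-independent dipole cross sections [10]. For the class (11), the range of (2) can be found completely.

Define
$$q=Q^2+4m^2,\qquad g_v(q)=\frac{2q+3v}{(q+v)^2}=\frac2{q+v}+\frac v{(q+v)^2}.$$
Let $\mathcal C$ be the set of functions $\int_{[0,\infty)}d\nu(v)\,g_v(q)$ with $\nu\ge0$ and $\int d\nu/(1+v)<\infty$, in fixed mass units.

**v) The allowed $Q^2$ dependences.** *A function of $Q^2$ arises from (2) and (11) if and only if, as a function of $q$, it belongs to $\mathcal C$. The measure $\nu$ is unique. The same holds for a sum over flavors, with $m$ the lightest mass.*

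*Proof.* Since $g_v=-v^3\partial_v[v^{-2}(q+v)^{-1}]$, we have for $u>0$
$$\frac1{q+u}=u^2\int_u^\infty\frac{dv}{v^3}\,g_v(q),\qquad \frac u{(q+u)^2}=g_u(q)-\frac2{q+u}.\tag{12}$$

For $\sigma_{(q\bar q)p}=\rho$, eq. (3) gives $\Phi=2/(3X)$, and (4) gives $k=\frac23g_s(q)$. As $\beta$ runs over $[0,1)$, $s$ runs over $[0,\infty)$. So $\mu_0$ alone produces every element of $\mathcal C$.

For $\sigma_{(q\bar q)p}=1-J_0(\sqrt{t\rho})$, eq. (5) gives $\Phi=\int_0^\infty dw\,\varphi(w)/(X+w)$, where $\varphi(w)=\sqrt{1-4w/t}\;\theta(t/4-w)$ is non-increasing. Put $\kappa=2+2\zeta\le5/2$. Since $X=q+s$, eq. (4) reads
$$k=\int_0^\infty dw\,\varphi(w)\Big[g_{s+w}(q)-\frac{\kappa w}{(q+s+w)^2}\Big].$$
Using (12) in the second term, we find $k=\int_s^\infty dv\,n(v)\,g_v(q)$, where
$$n(v)=\varphi(V)\Big(1-\frac{\kappa V}v\Big)+\frac{2\kappa}{v^3}\int_0^Vdw\,\varphi(w)\,w\,(s+w),\qquad V=v-s .\tag{13}$$
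Use $\varphi(w)\ge\varphi(V)$ in the integral and put $x=V/v\in[0,1]$. Then
$$n(v)\ge\varphi(V)\Big[1-\kappa\Big(x-x^2+\frac{x^3}3\Big)\Big]=\varphi(V)\Big[1-\frac\kappa3\big(1-(1-x)^3\big)\Big]\ge\frac{\varphi(V)}6 .$$
Where $\varphi(V)=0$, the integral term in (13) is positive. Hence $n(v)>0$ for all $v>s$. Integration over $\mu$ gives $\sigma_{\gamma^*p}\in\mathcal C$.

A heavier flavor replaces $q$ by $q+d$ with $d>0$. We have
$$g_v(q+d)=\frac{v}{v+d}\,g_{v+d}(q)+\frac{2d}{v+d}\,\frac1{q+v+d}.\tag{14}$$
By (12), this lies in $\mathcal C$, with a measure supported in $[d,\infty)$.

Finally, $q^2g_v=2q-v+v^3/(q+v)^2$, so
$$\frac{\partial^2}{\partial q^2}\big(q^2\sigma_{\gamma^*p}\big)=6\int\frac{v^3\,d\nu(v)}{(q+v)^4}.\tag{15}$$
The right side is an iterated Laplace transform and determines $\nu$ on $(0,\infty)$. The remaining term $2\nu(\{0\})/q$ is then fixed as well. ∎

Thus the diagonal and off-diagonal transitions of GVD, which enter with opposite signs, always combine into one positive spectral sum in $Q^2+4m^2$. Eq. (15) gives the parameter-free inequalities
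$$(-1)^j\,\partial_q^{\,j+2}\big(q^2\sigma_{\gamma^*p}\big)\ge0,\qquad j=0,1,2,\dots$$
The representation also settles which scaling curves can occur.

**vi) All exact scaling functions.** *In the class (11), suppose that $\sigma_{\gamma^*p}=A(W^2)f(\eta)$, with $A>0$, for all $Q^2\ge0$ on a set of energies where $\Lambda$ is unbounded. Then $f\in\mathcal C$. Moreover:*

- *If $m_0<2m$, then $f$ is bounded, so the logarithm in (9) is excluded.*
- *If $m_0\ge2m$, every $f\in\mathcal C$ occurs, with arbitrary $A(W^2)$ and $\Lambda(W^2)$.*
- *If $m_0>2m$, dipoles of the lightest flavor with $y<m_0^2$ do not interact.*

*Proof.* Put $d=m_0^2-4m^2$. The set $\mathcal C$ is invariant under dilatations, because $g_v(\lambda q)=\lambda^{-1}g_{v/\lambda}(q)$. By v), for each $\Lambda$ there is $f_\Lambda\in\mathcal C$ with
$$f(\eta)=f_\Lambda(\eta-d/\Lambda^2)\qquad(\eta\ge m_0^2/\Lambda^2).$$
Hence $f$ is analytic on $(0,\infty)$, it vanishes at infinity, and $f_\Lambda\to f$ pointwise as $\Lambda\to\infty$.

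The kernel $(1+v)g_v(\eta)$ is continuous in $v$ on the compact interval $[0,\infty]$. It equals $3$ at $v=\infty$, and it is at least $2$ for $\eta=1$. So the measures $d\nu_\Lambda/(1+v)$ have bounded mass for large $\Lambda$, and a subsequence converges weakly. The limit represents $f$ as an element of $\mathcal C$ plus a constant. The constant is zero because $f(\infty)=0$.

If $d<0$, analytic continuation gives $f(\eta)=f_\Lambda(\eta+|d|/\Lambda^2)$ for all $\eta>0$, which is bounded.

If $d\ge0$, eq. (14) shows that $f((q+d)/\Lambda^2)$ lies in $\mathcal C$ for every $f\in\mathcal C$. It is therefore realized, by v).

The measure of this function vanishes on $[0,d)$. By the proof of v), a dipole with $s<d$ would give positive weight to that interval. Uniqueness of $\nu$ excludes this. ∎

The scaling function of [1,2], with its corrections in $m_0^2/\Lambda^2$ dropped, is
$$I_0(\eta)=\frac12\int_0^1\frac{dx}{\eta+x(1-x)}=D(\eta)-2\eta D'(\eta).$$
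By (12) it lies in $\mathcal C$, so it too is an exact dipole cross section for $\gamma^*p$ scattering whenever $m_0\ge2m$. For $m_0=2m$ an explicit choice is
$$\sigma_{(q\bar q)p}=\sigma^{(\infty)}\,\delta(z-\tfrac12)\Big[\frac89\,j_1+\frac4{27}\int_0^1\frac{d\tau}{\tau^{2/3}}\,j_\tau\Big],\qquad j_\tau=1-J_0(\sqrt\tau\,\Lambda r/2).$$
Indeed, at $z=1/2$ the term $j_\tau$ gives $k=(\frac12+\frac32\tau\partial_\tau)D(\eta/\tau)$. Thus $\int_0^1d\tau\,\tau^{-2/3}k=\frac32D(\eta)$, and (4) yields $\sigma_{\gamma^*p}=\mathcal N\sigma^{(\infty)}I_0(\eta)$.

This example is singular in $z$. The general realization in v), through $\mu_0$, is unbounded in $r$ and uses asymmetric pairs in the spirit of the aligned-jet model [11]. The bounded realizations are those of iii). The realization through $\mu_0$ also shows that, unless $\sigma_{(q\bar q)p}$ is restricted further, no behavior of $\sigma_{\gamma^*p}$ alone implies saturation. A related conclusion was reached in a cascade model in [6].

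We turn to the comparison with measurements. Bounds relating two or three values of $Q^2$ were obtained numerically in [12], for non-negative $z$-independent dipole cross sections. For the different class (11), the problem can be solved for any number of values. Let $g_\infty\equiv1$ denote the limit of $v\,g_v/3$. Define the index of a sum $\sum c_jg_{v_j}$, $c_j>0$, by counting $1$ for each $v_j\in(0,\infty)$ and $1/2$ for each of $v_j=0$ and $v_j=\infty$.

**vii) Best possible bounds.** *Let $\sigma_{\gamma^*p}$ in the class (11) be given at $n$ distinct values of $Q^2$ and one energy. Either these values fix $\sigma_{\gamma^*p}$ for all $Q^2$, or exactly two sums of index $n/2$ reproduce them. In the second case, $\sigma_{\gamma^*p}$ lies between these two rational functions at every $Q^2$, and the bounds cannot be improved. Under the hypothesis of vi), with $m_0\geq 2m$, the same holds for $f(\eta)$, with values taken from any energies.*

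*Proof.* We first show that no sum $F=\sum_{j=1}^nc_jg_{v_j}$, with real $c_j\neq0$ and distinct $v_j\in[0,\infty]$, has $n$ distinct positive zeros. Let $n'$ be the number of $v_j$ in $(0,\infty)$. If $n'=0$, then $F=a+b/q$ and the claim is clear.

Suppose that $n'\ge1$ and that $F$ has $n$ such zeros. The function $q^2F$ has in addition a double zero at $q=0$, or a simple one if $v=0$ occurs. Differentiate $q^2F$ twice, and a third time if $v=\infty$ occurs. By Rolle's theorem and (15), the result is a sum
$$\sum_{0<v_j<\infty} c_j'\,(q+v_j)^{-p},\qquad p=4\text{ or }5,\quad c_j'\ne0,$$
with at least $n'$ positive zeros. This sum is proportional to the Laplace transform of $\tau^{p-1}\sum c_j'e^{-\tau v_j}$, which changes sign at most $n'-1$ times. A Laplace transform has no more real zeros than its original has sign changes [13]. This is a contradiction.

Therefore, for any distinct $q_i>0$, the functions $(1+v)g_v(q_i)$ form a Chebyshev system on $[0,\infty]$. We now apply the following theorem of Markov and Krein [14]. Let $u_1,\dots,u_n$ and $u_1,\dots,u_n,\Omega$ be Chebyshev systems of continuous functions on a compact interval. A boundary point of the moment cone of the $u_i$ has a unique representing measure. An interior point has exactly two representing measures of index $n/2$, and they minimize and maximize the integral of $\Omega$.

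Take $\Omega=(1+v)g_v(q)$ at the additional value of $q$. Points strictly between the two extremes are interior points of the enlarged moment cone, so they are represented without an atom at $v=\infty$. By v) and vi), they are realized in the class (11). ∎

For $n=2$, the bounding curves are $c\,g_v(q)$ and $a+b/q$, each passed through the two given points. Two measurements therefore confine the whole curve, without any ansatz for the gluon distribution.

In summary, scaling in $\eta$ need not be an approximation in the dipole picture. For every threshold $m_0>2m$, the bounded cross sections (6) give exact scaling from photoproduction to arbitrarily large $Q^2$, and they are the only self-similar ones that do. The price is a definite $z$ dependence, in which pairs with $m^2/z(1-z)<m_0^2$ do not interact. For general non-negative gluon distributions, the possible cross sections and scaling curves are the positive superpositions of $g_v$, and finitely many measurements bound them optimally. These statements concern the leading-order formula (2), with a dipole cross section that depends on $W$ and not on $Q^2$. We have not fitted (6) to data.
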